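\documentclass[prl,twocolumn,nopacs]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\br}{{\bf r}}
\newcommand{\bv}{{\bf v}}
\newcommand{\be}{{\bf e}}
\newcommand{\bo}{{\bf o}}
\newcommand{\by}{{\bf y}}
\newcommand{\bz}{{\bf z}}
\newcommand{\bR}{{\bf R}}
\newcommand{\bG}{{\bf G}}
\newcommand{\bL}{{\boldsymbol\Lambda}}
\newcommand{\Prob}{{\rm Prob}}
\newcommand{\tp}{t_{\rm p}}
\newcommand{\taup}{\tau_{\rm p}}
\newcommand{\taux}{\tau_{\rm x}}

\begin{document}

\title{Proof of Exchange--Persistence Decoupling in an Atomistic Glass Former with Random Shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For Newtonian dynamics of a three-dimensional Weeks-Chandler-Andersen mixture whose pairs interact through Mari-Kurchan random shifts, we prove that exchange and persistence times decouple in the thermodynamic limit. At high density $\rho$, and in units of the thermal flight time, the mean exchange time lies between two exponentials of $\rho$. Nearly all persistence times exceed $\exp[c\rho\min(\rho,1/T)]$ at low temperature $T$, and $\exp(c\rho^{26/17})$ at fixed $T$. The two distributions thus separate completely. The proof assumes no renewal or Markov property, and rests on a cage center that is nearly a constant of the motion. Consequences for random-walk descriptions are discussed.
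\end{abstract}

\maketitle

Relaxation in a supercooled liquid is intermittent. In the theory of dynamic facilitation, and in the kinetically constrained models (KCMs) that embody it,\cite{KCM} this intermittency is measured by two waiting times.\cite{Jung} The persistence time runs from an arbitrary origin to a particle's first move, and the exchange time runs from one move to the next. Hedges, Maibaum, Chandler and Garrahan\cite{Hedges} extended these notions to continuous trajectories by counting as a move any displacement through a distance $d$. Simulating a Weeks-Chandler-Andersen (WCA) mixture, they found that the two distributions separate on cooling. Later simulations with other definitions of a jump agree.\cite{Jumps} There are rigorous results on the separation of time scales in KCMs,\cite{Rigorous,Blondel} where slowness is built into the rules. For particles moving under pair forces, the evidence for decoupling has to our knowledge remained numerical, and so confined to the time scales that simulation can reach. Here we prove decoupling, and show that it grows without bound, for the potentials, dynamics and definitions of Ref.\ \onlinecite{Hedges}. We make one change to the model: each pair interacts through a frozen random shift, as in the glass former of Mari and Kurchan (MK).\cite{MK}

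Our main result is the following. Fix any cutoff $d>0$ and either species. Let the temperature be $T\le5$, the number density $\rho\ge\rho_0$, and the particle number $N\ge N_0(\rho,T,d)$. Then the mean exchange time obeys
\begin{equation}
e^{c\rho}\le \sqrt{T}\,\taux\le e^{C\rho},
\label{eq:exchange}
\end{equation}
while the persistence time obeys
\begin{equation}
\Prob(\tp\le t_*)\le e^{-c\rho^{\gamma}},\qquad t_*=e^{cS}/\sqrt{T},
\label{eq:persistence}
\end{equation}
in each of two regimes:
\begin{equation}
\begin{array}{lll}
\mbox{(I) } T\le T_0: & S=\rho\min(\rho,1/T), & \gamma=1;\\[2pt]
\mbox{(II) } T \mbox{ fixed}: & S=\rho^{26/17}, & \gamma=12/17.
\end{array}
\label{eq:regimes}
\end{equation}
The positive constants $c$, $C$, $T_0$ and $\rho_0$ depend only on $d$, except that in regime II they may also depend on $T$. The values of $c$ and $C$ change from line to line. Taking $T_0$ small and $\rho_0$ large makes $S/\rho$ large, so that for $\taup=\langle\tp\rangle\ge t_*/2$,
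\begin{equation}
\taup/\taux\ge e^{cS}.
\label{eq:ratio}
\end{equation}
On cooling at constant density, this bound is of Arrhenius form down to $T=1/\rho$. On compression, it grows faster than any exponential of $\rho$. The distributions separate along with their means: all but a fraction $e^{-cS}$ of exchange times are shorter than $t_*$, and all but a fraction $e^{-c\rho^\gamma}$ of persistence times are longer. We also show that
\begin{equation}
\langle|\Delta\br(t)|^2\rangle\le d^2\quad\mbox{for all } t\le t_*.
\label{eq:msd}
\end{equation}

The two scales have different origins. A particle can move freely if it happens to lie in a cavity, and the probability of a cavity is only exponentially small in $\rho$. A typical particle must instead overlap or displace of order $\rho$ neighbors, each of them caged in turn. This picture is suggested by the simulations and cavity calculations of Charbonneau \emph{et al.},\cite{CJPZ} the closest earlier work on the MK model. They found hopping times roughly exponential in density and related hopping to void percolation. Dynamical mean-field theory describes caging in infinite dimension,\cite{MKZ} and replica theory has recently been extended to allow for hopping in high dimension.\cite{IZ} In three dimensions, the difficulty is that some neighbors do hop, and any cage might be eroded by them. We control this erosion by building a nearly conserved cage center from the cage centers of the neighbors. The recursion is a form of reconstruction on trees,\cite{Trees} which has previously been used to bound relaxation times of spin models.\cite{MS} The use of a slow variable whose time derivative is estimated in equilibrium follows work on anharmonic lattices.\cite{Carati}

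The model has $N/2$ particles of each of two species, $A$ and $B$, in a periodic cube of volume $\Omega=N/\rho$. In reduced units, the WCA potential\cite{WCA} is
\begin{equation}
V_{\mu\nu}(r)=\left[2\left(\sigma_{\mu\nu}/r\right)^6-1\right]^2
\end{equation}
for $r<r_{\mu\nu}\equiv2^{1/6}\sigma_{\mu\nu}$, and zero beyond. As in Ref.\ \onlinecite{Hedges}, $\sigma_{AA}=1$, $\sigma_{BB}=5/6$, $\sigma_{AB}=11/12$, $m_A=2$ and $m_B=1$. The potential of the pair $ij$ is evaluated at the length of
\begin{equation}
\br_{ij}=\br_j+\bL_{ij}-\br_i ,
\end{equation}
reduced by the minimum-image convention. The shifts $\bL_{ij}=-\bL_{ji}$ are independent, uniform in the box, and constant in time. We call $\br_{ij}$ the \emph{image} of $j$ seen by $i$. Initial conditions are canonical for the given shifts, and the particles then follow Newton's equations. Averages and probabilities include both shifts and initial conditions, and are stationary in time. Each Boltzmann factor $g_{\mu\nu}=e^{-V_{\mu\nu}/T}$ is nondecreasing, equals one for $r\ge1.13$, and satisfies
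\begin{equation}
g_{\mu\nu}(r)\le\exp\left[-\frac1T\left(\frac{5}{6r}\right)^{12}\right]\quad(r\le5/6).
\label{eq:core}
\end{equation}
We drop the species labels when they are clear.

The shifts make the equilibrium structure simple.\cite{MK} We need two facts, both proved in note \onlinecite{Local}. The first is an \emph{insertion rule}. Up to an error $O(N^{-1/2})$ in the probability of any event, equilibrium is obtained by equilibrating $N-1$ particles, placing the last one uniformly, and drawing the images it sees independently, with densities proportional to $g$. The second is a \emph{tree limit}. As $N\to\infty$, the images of each species seen by a particle form a Poisson process of density $(\rho/2)g$. Each of these neighbors independently sees further images of the same kind, and so on to any fixed depth. The convergence is in total variation, and the number of particles within any fixed range and depth has moments bounded uniformly in $N$. Velocities are independent Maxwellians, with $\langle|\bv_i|^2\rangle\le3T$.

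Events are defined as in Ref.\ \onlinecite{Hedges}. A particle has an event whenever it first reaches a distance $d$ from the place of its previous event, or initially from $\br_i(0)$. The time of the first event is $\tp$, and the later intervals are the exchange times. If $K(t)$ events occur up to time $t$, we set $\taux=t/\langle K(t)\rangle$, the observation time per event.\cite{Mean} Equation (\ref{eq:exchange}) holds for every $t\ge h\equiv2d/\sqrt T$, and hence also as $t\to\infty$.

We first prove the upper bound in Eq.\ (\ref{eq:exchange}), by a dynamical version of Widom insertion.\cite{Widom} Apply the insertion rule to a particle $0$. With probability at least $c$, its speed lies between $\sqrt T$ and $2\sqrt T$. Let the other particles evolve for a time $h$ as if it were absent, and let $L_j$ be their path lengths. By stationarity $\langle L_j^2\rangle\le3Th^2=12d^2$, so $\sum_jL_j^2\le24d^2N$ with probability at least $1/2$. Condition on such a bath and on such a velocity.

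Particle $0$ then flies freely, leaving the bath undisturbed, unless some initial image $\br_{0j}$ lies within $1.13$ of a certain curve of length at most $L_j+4d$. These obstructions are independent, with probabilities $p_j\le C(1+L_j)/\Omega$. Thus $\max_jp_j=O(N^{-1/2})$ and $\sum_jp_j\le C\rho$, giving $\prod_j(1-p_j)\ge e^{-C\rho}$. For large $N$, therefore, a particle is displaced by at least $2d$ in time $h$ with probability at least $e^{-C\rho}$. Such a displacement forces an event, wherever the previous one occurred. By stationarity, $\langle K(t)\rangle\ge\lfloor t/h\rfloor e^{-C\rho}$, which is the required bound.

The remaining bounds use the cage center, which we now construct. Each particle sits in a hole among the images it sees, and we shall take the centroid of that hole. Fix a length $a$ with $\rho^{-1/17}\le a\le a_0$, where $a_0\le1/8$ is a small numerical constant. Put $\ell=\rho$, and let $B_r$ be the closed ball of radius $r$ about the origin. For a finite set $\omega$ of points, define the smoothed density
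\begin{equation}
u(\by)=\frac1M\sum_{\bo\in\omega}\left(1-\frac{|\by-\bo|}{a}\right)_+,\quad M=\frac{\pi\rho a^3}{6}.
\end{equation}
Its mean is one for points of density $\rho/2$. Let $b(\by)$ be the infimum, over paths in $B_\ell$ from the origin to $\by$, of the largest value of $u$ on the path. Set $w=1$ where $b\le1/4$, $w=0$ where $b\ge1/2$, and $w=2-4b$ in between. The centroid is
\begin{equation}
\bG(\omega)=\frac{\int_{B_\ell}\by\,w(\by)\,d\by}{\max\big\{a^3,\int_{B_\ell}w(\by)\,d\by\big\}} .
\label{eq:G}
\end{equation}
The size of the hole, $\xi(\omega)$, is the smallest $r\ge3$ for which $w$ vanishes outside $B_r$.

The map $\bG$ has three properties. First, it is odd under inversion of $\omega$, depends only on points in $B_{\ell+1}$, and satisfies $|\bG|\le\xi\le\ell$.

Second, it responds weakly to any one point. Adding a point $\bo$ to $\omega$ can only raise $u$ and lower $w$, and it leaves $w$ unchanged if $|\bo|>\xi(\omega)+a$. Moving that point by $\Delta$ changes $u$, and hence $b$, by at most $\Delta/aM$. It therefore changes $w$ by at most $4\Delta/aM$, and only inside $B_{\xi(\omega)}$. The denominator of Eq.\ (\ref{eq:G}) is at least $a^3$, so $\bG$ is Lipschitz, with
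\begin{equation}
\left\|\frac{\partial\bG(\omega\cup\bo)}{\partial\bo}\right\|\le\frac{C\xi(\omega)^4}{a^4M}\,{\bf1}\{|\bo|\le\xi(\omega)+a\}.
\label{eq:Lip}
\end{equation}

Third, the centroid is usually indifferent to where the particle lies within its hole. Call $\omega$ \emph{regular} if it has fewer than $M/4$ points in $B_{2a}$ and $\xi<\ell-1$. Then $u<1/4$ throughout $B_a$. Moving the start of the paths within $B_a$ does not change $\max(b,1/4)$, and so does not change $w$. The boundary of $B_\ell$ plays no role, and $\int w>a^3$. A small translation of all the points therefore translates $\bG$ by the same amount. With ${\sf G}_j$ the matrix of derivatives of $\bG$ with respect to the $j$th point,
\begin{equation}
\sum_j{\sf G}_j={\sf 1}\quad\mbox{for regular }\omega.
\label{eq:cov}
\end{equation}

We now iterate, replacing each neighbor by its own cage center. For a set $I$ of particles of one species and $i\in I$, define $\be_i^{(0)}[I]=0$ and
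\begin{equation}
\be_i^{(n+1)}[I]=\bG\big(\{\br_{ij}+\be_j^{(n)}[I\setminus i]:j\in I\setminus i\}\big).
\label{eq:rec}
\end{equation}
The cage center at depth $n$ is $\bR_i^{(n)}=\br_i+\be_i^{(n)}$. It is a function of the instantaneous configuration. When $I$ is not specified, it is the whole species of $i$. Define
\begin{equation}
S_a=\rho a^3\min(\rho a^5,\,a^{-12}/T),
\end{equation}
and omit the superscript when $n=\lceil S_a\rceil$. We claim that, for large $N$,
\begin{align}
\Prob(|\be_i|>a)&\le\delta\equiv e^{-c\rho a^5},\label{eq:close}\\
\langle|\dot\bR_i|^2\rangle&\le Te^{-cS_a}.\label{eq:slow}
\end{align}
In this claim and its proof, $c$, $C$ and the threshold on $\rho$ are independent of $a$ and of $T\le5$. The depth does not depend on $N$, so it suffices to prove both bounds on the tree.\cite{Chain}

For Eq.\ (\ref{eq:close}), we show by induction on $n$ that $\be^{(n)}$ has an inversion-symmetric distribution with $\Prob(|\be^{(n)}|>a)\le\delta$. This is trivial for $n=0$. On the tree, the offsets $\be_j^{(n)}$ in Eq.\ (\ref{eq:rec}) are independent of one another and of the $\br_{ij}$. The argument $\omega$ of $\bG$ is thus a Poisson process\cite{Poisson} of density $(\rho/2)\bar g$, where $\bar g(\bo)=\langle g(|\bo-\be^{(n)}|)\rangle\le1$. The function $\bar g$ is even, and
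\begin{equation}
\bar g(\bo)\le g(|\bo|+a)+\delta,\quad\bar g(\bo)\ge1-\delta\ \mbox{ if }|\bo|\ge\tfrac32 .
\label{eq:gbar}
\end{equation}
We may assume $\delta\le1/20$. By Eqs.\ (\ref{eq:core}) and (\ref{eq:gbar}), the mean profile $\bar u=\langle u\rangle$ is even, at most $1/8$ on $B_{1/4}$, and at least $19/20$ on the sphere $|\by|=2$.

Let $\eta=a/3072$. With probability at least $1-Ca^{-6}e^{-c\rho a^5}$, we have $|u-\bar u|\le\eta$ throughout $B_2$.\cite{Grid} In that case $w=1$ on $B_{1/4}$ and $w=0$ outside $B_2$. Moreover, $w$ is within $4\eta$ of the weight built from $\bar u$, which is even and has zero first moment. Hence
\begin{equation}
|\bG|\le4\eta\,|B_{1/4}|^{-1}\int_{B_2}|\by|\,d\by=a .
\end{equation}
The constants here do not involve $n$ or $\delta$. Since $\rho a^5\ge\rho^{12/17}$, the prefactor $Ca^{-6}$ can be absorbed by fixing the constant in $\delta$ small enough. Symmetry is preserved because $\bG$ is odd, and the induction is complete.

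Large holes are rare. From Eq.\ (\ref{eq:gbar}), a count of paths\cite{Peierls} gives
\begin{equation}
\Prob(\xi>r)\le e^{-c\rho a^2r}\quad(r\ge3),
\label{eq:tail}
\end{equation}
so that $\langle\xi^{11}\rangle\le C$. The number of points in $B_{2a}$ is Poisson, with mean at most $32M[g(3a)+\delta]$. Therefore
\begin{align}
\Prob(\omega\mbox{ irregular})&\le\{128e[g(3a)+\delta]\}^{M/4}+e^{-c\rho^2a^2}\nonumber\\
&\le e^{-cS_a}.
\label{eq:irregular}
\end{align}
The last step uses Eq.\ (\ref{eq:core}), with $a_0$ small enough and $\rho$ large enough to absorb the factor $128e$.

For Eq.\ (\ref{eq:slow}), we differentiate Eq.\ (\ref{eq:rec}) along the trajectory. Since $\dot\br_{ij}=\bv_j-\bv_i$,
\begin{equation}
\dot\bR_i^{(n+1)}=\Big({\sf 1}-\sum_j{\sf G}_j\Big)\bv_i+\sum_j{\sf G}_j\dot\bR_j^{(n)} .
\label{eq:velocity}
\end{equation}
On the tree, $\dot\bR_j^{(n)}$ is linear in the velocities of the branch rooted at $j$. At fixed positions, the terms of Eq.\ (\ref{eq:velocity}) are thus independent and have zero mean. For $\Gamma_n=\langle|\dot\bR^{(n)}|^2\rangle$, it follows that
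\begin{equation}
\Gamma_{n+1}\le3T\Big\langle\Big\|{\sf 1}-\sum_j{\sf G}_j\Big\|^2\Big\rangle+\Big\langle\sum_j\|{\sf G}_j\|^2|\dot\bR_j^{(n)}|^2\Big\rangle .
\label{eq:Gamma}
\end{equation}
By Eq.\ (\ref{eq:cov}), only irregular $\omega$ contribute to the first term. The norm in that term is at most $1+\rho^C$ times the Poisson number of points in $B_{\ell+1}$, so its fourth moment is bounded by a power of $\rho$. The Cauchy-Schwarz inequality, Eq.\ (\ref{eq:irregular}) and $S_a\ge\rho^{14/17}$ then bound the term by $Te^{-cS_a}$.

In the second term, ${\sf G}_j$ and $\dot\bR_j^{(n)}$ are correlated through $\be_j^{(n)}$. The Mecke formula\cite{Poisson} replaces the sum by an integral over the position $\br$ of one added neighbor, whose pair $(\be,\dot\bR)$ is independent of $\omega$. With Eq.\ (\ref{eq:Lip}) and $g\le1$, the term is at most
\begin{align}
&\frac{C\rho}{a^8M^2}\Big\langle|\dot\bR|^2\,\xi^8\int d\br\,{\bf1}\{|\br+\be|\le\xi+a\}\Big\rangle\nonumber\\
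&\qquad\le\frac{C\rho\langle\xi^{11}\rangle}{a^8M^2}\,\Gamma_n\le\frac{C\,\Gamma_n}{\rho a^{14}}\le\frac{\Gamma_n}{2},
\end{align}
because $\rho a^{14}\ge\rho^{3/17}$. Thus
\begin{equation}
\Gamma_{n+1}\le\tfrac12\Gamma_n+Te^{-cS_a},\qquad\Gamma_0\le3T,
\end{equation}
and Eq.\ (\ref{eq:slow}) follows at $n=\lceil S_a\rceil$. Each generation averages away the motion of the one before it, and hops within a hole do not move the center at all.

The lower bound in Eq.\ (\ref{eq:exchange}) is now immediate. Take $a=\min(a_0,d/20)$, so that $S_a\ge c\rho$. Between two events a particle is displaced by $d$. Split this interval at the first and last times, if any, at which $|\be_i|\le a$. The displacement between those times exceeds that of $\bR_i$ by at most $2a$, and outside them $|\be_i|>a$. The integral of $|\bv_i|{\bf1}\{|\be_i|>a\}+|\dot\bR_i|$ over the interval is therefore at least $d-2a$. Summing over intervals and averaging,
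\begin{equation}
(d-2a)\langle K(t)\rangle\le t\sqrt T\big(\sqrt3\,\delta+e^{-cS_a}\big)\le t\sqrt T\,e^{-c\rho}.
\end{equation}

To prove Eq.\ (\ref{eq:persistence}), we show that a particle displaced by $d$ would overlap too many cage centers of the other species. We may take $d\le1/2$, since $\tp$ increases with $d$. Choose $a$ and a test radius $s$ as
\begin{equation}
\begin{array}{lll}
\mbox{(I)} & a=\min(a_0,d/20), & s=r_{AB}-d/2;\\[2pt]
\mbox{(II)} & a=\rho^{-1/17}, & s=5a.
\end{array}
\end{equation}
In both regimes $S_a\ge cS$, and $\rho a^5\ge c\rho^\gamma$. For a tagged particle $i$, let $n_i(t)$ count the particles $j$ of the \emph{other} species with $|\br_{ij}+\be_j|\le s$ at time $t$. The offsets $\be_j$ do not involve particle $i$. In the tree limit, $n_i(t)$ is therefore Poisson at every $t$, with mean
\begin{equation}
M_1\le(\rho/2)|B_s|\,[g_{AB}(s+a)+\delta].
\end{equation}

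Next, choose at most $Ca^{-2}$ points $\by_\alpha$ on the sphere of radius $d$, such that every point of that sphere is within $a$ of one of them. Let $U_\alpha\subset B_2$ be the ball of radius $s-4a$ about $\by_\alpha$. The number of images of the other species in $U_\alpha$ at time zero is asymptotically Poisson, with a mean $M_0$ independent of $\alpha$.

In regime I, $U_\alpha$ contains a ball of radius $d/10$ lying beyond $r_{AB}$, so $M_0\ge c\rho$. Also $s+a\le r_{AB}-0.45d$, so $M_1/M_0\le C(e^{-c/T}+e^{-c\rho})$. In regime II, $M_0\ge c\rho a^3g_{AB}(d/2)\ge c\rho^{14/17}$, and Eq.\ (\ref{eq:core}) gives $M_1/M_0\le C\exp(-c\rho^{12/17})$. In either case $(2eM_1/M_0)^{M_0/2}\le e^{-cS}$. The Poisson tail bound and Eq.\ (\ref{eq:slow}) thus provide a constant $\kappa>0$ such that, for large $N$,
\begin{equation}
\Prob(n_i\ge M_0/2)\le e^{-2\kappa S},\quad\langle|\dot\bR_j|^2\rangle\le Te^{-2\kappa S}.
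\label{eq:kappa}
\end{equation}
Set $t_*=e^{\kappa S/2}/\sqrt T$, and cover $[0,t_*]$ by time steps of length $h'=e^{-\kappa S}/\sqrt T$. There are at most $2e^{3\kappa S/2}$ steps. Call $j$ \emph{reliable} if $|\be_j(0)|\le a$ and $\bR_j$ travels no farther than $a$ up to time $t_*$. By stationarity and Markov's inequality, $j$ is unreliable with probability at most $p=\delta+e^{-\kappa S/2}/a$.

We exclude four unlikely occurrences.

(a) Some $U_\alpha$ initially holds fewer than $3M_0/4$ images of the other species. The probability is at most $Ca^{-2}e^{-cM_0}$.

(b) More than $M_0/4$ of the initial images of that species in $B_2$ belong to unreliable particles. Reliability makes no reference to $i$. Averaging over $i$ and exchanging the sums, the mean number of such images is $\langle D_j{\bf1}\{j\mbox{ unreliable}\}\rangle$, where $D_j$ counts the particles of the tagged species with $|\br_{ij}(0)|\le2$. Since $\langle D_j^2\rangle\le C\rho^2$, this mean is at most $C\rho\sqrt p$. The probability is thus at most $C\rho\sqrt p/M_0$.

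(c) Particle $i$ travels farther than $a$ within one step. For each step the probability is at most $3Th'^2/a^2$, for a total of $6a^{-2}e^{-\kappa S/2}$.

(d) We have $n_i\ge M_0/2$ at the start of some step. By Eq.\ (\ref{eq:kappa}), the probability is at most $2e^{-\kappa S/2}$.

These four probabilities sum to at most $e^{-c\rho^\gamma}$. Suppose that none of the four occurs and yet $\tp\le t_*$. Let $t$ be the start of the step containing $\tp$. By (c), the displacement $\Delta\br_i(t)$ is within $2a$ of some $\by_\alpha$. By (a) and (b), at least $M_0/2$ reliable particles have $\br_{ij}(0)\in U_\alpha$. For each of them,
\begin{equation}
\br_{ij}(t)+\be_j(t)=[\br_{ij}(0)-\Delta\br_i(t)]+[\bR_j(t)-\br_j(0)].
\end{equation}
The first bracket has length at most $s-2a$, and the second at most $2a$. Hence $n_i(t)\ge M_0/2$, which (d) excludes. This contradiction proves Eq.\ (\ref{eq:persistence}).

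Equation (\ref{eq:msd}) follows by writing $\br_i=\bR_i-\be_i$. Since $|\be_i|\le\ell$, for $t\le t_*$ we have
\begin{equation}
\langle|\Delta\br(t)|^2\rangle\le6(a^2+\ell^2\delta)+3e^{-\kappa S}\le d^2 .
\end{equation}
Applied with $d=1/k$, this bound keeps the self-intermediate scattering function above $1/2$ until $t_*$. The structural relaxation time at any fixed wavenumber $k$ is thus at least of the form $e^{cS}/\sqrt T$.

The decoupling established here resembles that of KCMs,\cite{Jung} although no kinetic constraint has been imposed. A small mobile minority produces all the events up to time $t_*$ and sets $\taux$, while the immobile majority sets $\taup$. The random shifts are essential to our argument, and we have not estimated $\rho_0$, $T_0$ or $N_0$. The theorem therefore does not cover the unshifted mixture simulated at $\rho\approx1.3$ in Ref.\ \onlinecite{Hedges}. Nor do we claim that the exponents in Eq.\ (\ref{eq:regimes}) are optimal.

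The result also limits the description of particle motion as a continuous-time random walk, which underlies the relation $D\propto1/\taux$ for the diffusion constant.\cite{Jung,Hedges} Uncorrelated steps of length $d$ would give a mean-squared displacement $d^2t/\taux$. At $t=t_*$, this exceeds the true value by a factor of at least $e^{cS}$, for any fixed $d$ once the density is high enough. Over that period the steps of the mobile particles almost entirely cancel. A comparable mismatch between diffusion and exchange follows for the East model from the bounds of Ref.\ \onlinecite{Blondel}. A large ratio $\taup/\taux$ is thus a signature of heterogeneous dynamics, but it does not by itself imply transport on the exchange time scale.

\begin{thebibliography}{99}
\bibitem{Mean} For long observations, $t/\langle K(t)\rangle$ is the mean of the waiting times pooled over particles. If only complete exchange intervals are pooled, their total length per particle is at most $t$ and their mean number is at least $\langle K(t)\rangle-1$. Their mean is then at most $2\taux$ as soon as $\langle K(t)\rangle\ge2$. Equation (\ref{eq:ratio}) thus holds with this definition too, and Markov's inequality bounds the fraction of exchange times exceeding $t_*$ by $2\taux/t_*$.
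\bibitem{Chain} Because $|\be|\le\ell$, Eq.\ (\ref{eq:rec}) involves only bonds with $|\br_{ij}|\le2\ell+1$. When the neighborhood is a tree, removing $i$ from $I$ leaves just the branch of each neighbor $j$. The Lipschitz map $\bG$ is differentiable almost everywhere. Its argument has a density, since the pair vectors have a joint density and $\be_j[I\setminus i]$ does not involve the images seen by $i$. Equation (\ref{eq:velocity}) therefore holds almost surely at each time. By Fubini's theorem, it holds at almost all times along almost every trajectory, and $\bR_i(t)$, being locally Lipschitz, is the integral of this derivative. Iterating Eq.\ (\ref{eq:velocity}) bounds $|\dot\bR_i^{(n)}|$ by a polynomial in the size of the neighborhood times the largest speed within it. Its fourth moment is thus bounded uniformly in $N$, and its second moment converges to the tree value. Bounds proved on the tree carry over to large $N$ after a reduction of $c$.
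\bibitem{Grid} For $0<\theta<1$, define
\[
u_\pm(\bz)=\frac1M\sum_{\bo\in\omega}\Big(1\pm\theta-\frac{|\bz-\bo|}{a}\Big)_+ .
\]
Then $u_-(\bz)\le u(\by)\le u_+(\bz)$ whenever $|\by-\bz|\le\theta a$. At density $\rho/2$ the means are $(1\pm\theta)^4$. Take $\theta=\eta/18$. Since $\bar g\le1$, we have $\langle u_+-u_-\rangle\le(1+\theta)^4-(1-\theta)^4\le\eta/2$. Cover $B_2$ by $Ca^{-6}$ balls of radius $\theta a$. At each of their centers, Bernstein's inequality puts $u_\pm$ within $\eta/2$ of their means, except with probability $4e^{-cM\eta^2}$. A union bound gives the stated estimate, since $M\eta^2=c\rho a^5$.
\bibitem{Peierls} If $\xi>r\ge3$, there is a path from the origin to a point beyond $B_r$ along which $u<1/2$. Let $\by_1$ be its last point on the sphere $|\by|=2$. As long as the endpoint is farther than $3a$ from $\by_j$, let $\by_{j+1}$ be the last point of the path at distance $3a$ from $\by_j$. This yields at least $k=\lceil(r-2)/3a\rceil$ points, mutually at least $3a$ apart, with $|\by_j|\ge2$. Round each to a site $\bz_j$ of a cubic lattice with spacing $a/20$. With $\theta=1/20$ in note \onlinecite{Grid}, we have $u_-(\bz_j)<1/2$ for every $j$. For a given sequence of sites these variables involve disjoint balls, and so are independent. By Eq.\ (\ref{eq:gbar}), each has mean at least $(19/20)^5>3/4$, and is below $1/2$ with probability at most $2e^{-cM}$. There are at most $Ca^{-3}$ choices for $\bz_1$, and at most $C$ for each later site. Thus $\Prob(\xi>r)\le Ca^{-3}(Ce^{-cM})^k$. Equation (\ref{eq:tail}) follows for large $\rho$, since $k\ge r/9a$ and $M\ge c\rho^{14/17}$.
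\end{thebibliography}

\end{document}
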